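\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\let\epsilon=\varepsilon
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand{\dg}{^\circ}

\title{Flat Folding a Two-Vertex Crease Pattern Is NP-Complete\\
(on Square Paper, with or without a Mountain-Valley Assignment)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flat foldability is well understood when all creases meet at one vertex. It can be decided in linear time for a sheet of paper, and in near-linear time even for a complex of sheets. For general crease patterns it is NP-hard, but the known reductions use a number of vertices that grows with the input. We prove that two vertices suffice. Flat foldability is NP-complete for a square of paper whose crease pattern has exactly two interior vertices, with every crease incident to at least one of them. One reduction covers both the version in which mountains and valleys are prescribed and the version in which they may be chosen freely; in both, every crease must be folded. Unless $\mathrm P=\mathrm{NP}$, the Kawasaki--Justin Theorem therefore has no efficiently testable analogue for two vertices.
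\end{abstract}

\section{Introduction}

The flat folding problem asks whether a piece of paper can be folded into the plane along a given set of creases without passing through itself. A \defn{$k$-vertex crease pattern} has $k$ vertices in the interior of the paper. Its creases are noncrossing segments, each joining one of these vertices to another one or to the boundary. The pattern is \defn{assigned} if each crease is labeled mountain or valley, and \defn{unassigned} otherwise. In either case no crease may remain flat.

For $k=1$ the problem is solved. Kawasaki \cite{Kaw89} and Justin \cite{Jus89} found that an unassigned vertex folds flat precisely when its angles have alternating sum zero, and Bern and Hayes \cite{BH96} gave a linear-time test for an assigned vertex. This tractability survives when the paper is replaced by a complex of polygons glued around one vertex. Abel et al.~\cite{ADD18} handle the assigned case in linear time, and Chung, Demaine, Hendrickson, and Luo \cite{CDHL22} handle the unassigned case in $O(n\log^3n)$ time. With no bound on the number of vertices, both versions are NP-hard on ordinary paper \cite{BH96,ACD16}.

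These results leave open how far the single-vertex theory reaches. Following Demaine's lectures on the subject \cite{Dem10}, one can ask:
\begin{enumerate}
\item Can two-vertex crease patterns be tested in polynomial time?
\item Can $k$-vertex crease patterns with $n$ creases be tested in time $f(k)\,n^{O(1)}$, or at least $n^{f(k)}$?
\end{enumerate}
We show that both answers are negative unless $\mathrm P=\mathrm{NP}$; see Table~\ref{tab:results}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & One vertex & One-vertex complex & Two vertices & Many vertices\\ \hline
Assigned & Linear \cite{BH96} & Linear \cite{ADD18} & \textbf{NP-complete} [new] & NP-hard \cite{BH96,ACD16}\\
Unassigned & Linear \cite{Jus89,Kaw89} & $O(n\log^3n)$ \cite{CDHL22} & \textbf{NP-complete} [new] & NP-hard \cite{BH96,ACD16}
\end{tabular}
\caption{Complexity of flat foldability when every crease must be folded.}
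\label{tab:results}
\end{table}

\paragraph{Connection to earlier work on several vertices.}
Hull \cite[Section~3]{Hul02} presents a two-vertex pattern that satisfies the Kawasaki--Justin condition at both vertices but does not fold flat, because a flap runs into a crease. He notes that the obstruction depends on where the vertices lie relative to the boundary. Our reduction is built from collisions of this kind.

The reductions of Bern and Hayes \cite{BH96} and Akitaya et al.~\cite{ACD16} spread a formula across the paper, spending new vertices on each gadget. Their folded states have boundedly many layers at each point. Eppstein \cite{Epp24} showed that flat foldability is fixed-parameter tractable in the number of layers together with the treewidth of the folded arrangement. Our instances have many layers, and they encode the whole formula in the order of the layers near a single point.

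\paragraph{Our results.}
We prove that flat foldability of two-vertex crease patterns on a square is NP-complete, both assigned and unassigned. From a formula we construct a two-vertex pattern together with a mountain-valley assignment. If the formula is satisfiable, the pattern folds flat with that assignment. If not, it has no flat folding with any assignment. The hardness does not come from large numbers: it persists when the angles are written in unary.

\paragraph{Organization.}
Section~\ref{sec:background} states the two known theorems that we use, and Section~\ref{sec:overview} explains the idea of the reduction. Section~\ref{sec:stamps} proves hardness of an intermediate problem, which Section~\ref{sec:pattern} converts into a crease pattern. Sections~\ref{sec:sound} and~\ref{sec:complete} prove the two directions of correctness. Section~\ref{sec:together} derives the main theorem.

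\section{Background}\label{sec:background}

Crease patterns are given by rational coordinates. A \defn{folding map} is a continuous map from the paper to the plane that is an isometry on each face and reverses orientation across each crease. If one exists, it is unique up to a congruence of the plane. From now on we usually identify faces and creases with their images under this map. Two faces \defn{overlap} if their interiors meet. A crease \defn{crosses} a face if it meets the interior of that face.

A flat folding also specifies how the layers are stacked \cite{DO07}. When the faces are convex, it is enough to record one bit for each overlapping pair.

\begin{theorem}[{\cite{ADK24}; see also \cite[Section~2]{Epp24}}]\label{thm:facewise}
Consider a crease pattern that has convex faces and a folding map. It folds flat if and only if one can choose, for each pair of overlapping faces $f,g$, either $f\succ g$ (``$f$ is above $g$'') or $f\prec g$, so that the following hold.
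\begin{itemize}
\item[\textup{(T)}] The faces whose interiors contain any one point are linearly ordered by $\prec$.
\item[\textup{(C)}] If a crease crosses a face $g$, then $g$ is above both faces of the crease or below both.
\item[\textup{(N)}] If two creases coincide along a segment and their four faces lie on the same side of it, then the two pairs of faces do not alternate in the order.
\end{itemize}
The order of the two faces of a crease determines whether it is a mountain or a valley.
\end{theorem}

These are the transitivity, taco-tortilla, and taco-taco conditions. We will often apply (C) repeatedly: if every crease along a sequence of adjacent faces crosses $g$, then all faces of the sequence are on the same side of $g$.

Our source of hardness is a planar form of satisfiability. A \defn{planar monotone formula} is a CNF formula in which each clause has at most three literals, all positive or all negative, together with a noncrossing drawing of the following kind. The variables are disjoint intervals on a horizontal line. Each clause is a horizontal segment joined to its variables by vertical \defn{legs}. Positive clauses lie above the line and negative clauses lie below it.

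\begin{theorem}[{de Berg and Khosravi \cite{dBK12}}]\label{thm:sat}
Satisfiability of planar monotone formulas is NP-complete.
\end{theorem}

\section{Reduction Overview}\label{sec:overview}

The two vertices $v_A$ and $v_B$ are joined by a crease. We call the faces around them \defn{fan $A$} and \defn{fan $B$}. Fan $A$ holds a candidate solution and fan $B$ checks it.

The main part of fan $A$ goes back and forth $N$ times, like a folded strip of stamps. We call each pass a \defn{strand}. The strands can be stacked in exponentially many orders, and their free edges all lie very near one line.

The main part of fan $B$ is an accordion whose corners barely reach over that line. We call these corners \defn{fingers}. Each finger lies a little to the right of the previous one, overlaps it slightly, and is below it.

The remaining faces force the first finger to be below all the strands and the last finger to be above all of them. The fingers must therefore climb through the stack of strands, even though each is below its predecessor. They can get past a strand only where the strand has a small Z-shaped fold, which we call a \defn{gate}; see Figure~\ref{fig:gate}. The strands must be passed from bottom to top. By choosing where each strand has gates, we prescribe a list of positions that it may occupy in the stack. Folding a strip of stamps under such lists is NP-hard.

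\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[thick] (0,2)--(6.5,2) arc (90:-90:0.5) --(4.5,1) arc (90:270:0.5) --(11,0);
\draw[line width=2pt,gray] (1,1.5)--(6,1.5);
\draw[line width=2pt,gray] (5,0.5)--(10,0.5);
\node[above] at (1,2) {strand};
\node[below] at (2,1.5) {finger $j-1$};
\node[above] at (9,0.5) {finger $j$};
\end{tikzpicture}
\caption{Cross-section of a gate, with the layer order drawn vertically. Finger $j$ is below finger $j-1$, yet it comes out above the strand.}
\label{fig:gate}
\end{figure}

The main difficulty is to force all of this without a mountain-valley assignment and without more vertices. Up to turning the folding over, we know just one relation: the order of the two faces along the crease $v_Av_B$. We use (C) to carry this relation to each place where it is needed. The relation must not spread everywhere, or no folding would exist. We stop it with a few creases that are too short to cross certain faces. The length of a crease is dictated by its direction in the square, so we obtain the lengths we want by inserting narrow pleats. A pleat advances around a vertex on the unfolded paper while staying almost in place in the folded state.

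\section{Stamp Folding with Lists}\label{sec:stamps}

An instance of \defn{list stamp folding} is a partition of $\{1,\dots,K\}$ into nonempty lists $L_1,\dots,L_N$. We must choose a position $g(i)\in L_i$ for each \defn{stamp} $i$. For $1\le i<N$, \defn{link} $i$ is the pair $\{g(i),g(i+1)\}$. The choice $g$ is a \defn{solution} if no two links whose indices have the same parity alternate. Equivalently, place the positions on a line and draw odd links as upper semicircles and even links as lower semicircles; then no two semicircles may intersect in their interiors.

Without lists, this is the classical description of the foldings of a strip of stamps \cite{Koe68}. Depian et al.~\cite{DDK26} prove hardness of a related problem, drawing a path on a point set with list constraints, also starting from Theorem~\ref{thm:sat}.

\begin{theorem}\label{thm:stamps}
From a planar monotone formula $\Phi$ one can compute in polynomial time an instance of list stamp folding, with $N\ge4$ even, $L_1=\{1\}$, $L_{N-1}=\{K-1\}$, and $L_N=\{K\}$, together with signs $\sigma_1,\dots,\sigma_{N-1}$, such that:
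\begin{itemize}
\item[\textup{(a)}] if the instance has a solution, then $\Phi$ is satisfiable;
\item[\textup{(b)}] if $\Phi$ is satisfiable, then there is a solution in which $g(i+1)-g(i)$ has sign $\sigma_i$ for every $i$.
\end{itemize}
\end{theorem}

\begin{proof}
We first create a \defn{backbone}: a sequence of stamps in which all positions of each stamp precede all positions of the next. Go through the variables from left to right, and do the following for each variable $z$.
\begin{itemize}
\item For each clause $C$ whose leftmost variable is $z$, taken in the order of their leftmost legs, add two consecutive stamps $p_C,p'_C$. Their link is to be upper if $C$ is positive and lower if $C$ is negative.
\item Then add three consecutive stamps $a_z,b_z,c_z$, with $a_zb_z$ upper and $b_zc_z$ lower.
\end{itemize}
Insert padding stamps between these groups to obtain the required parities. Also put one padding stamp at the start and two or three at the end, making the total even. Every backbone stamp has one position, except that $b_z$ has two. Its left position means that $z$ is true, and its right position means that $z$ is false.

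Between the two positions of $b_z$, create a \defn{slot}, consisting of two adjacent positions, for each clause $C$ containing $z$. Order these slots oppositely to the order of the stamps $p_C$. Finally, insert two stamps $q_C,q'_C$ into the sequence between $p_C$ and $p'_C$. The list of $q_C$ consists of the right positions of the slots of $C$, and that of $q'_C$ consists of their left positions. The two \defn{long links} $p_Cq_C$ and $q'_Cp'_C$ lie on the same side as the link that they replace, and no other link changes side. Give sign $-$ to the links $q_Cq'_C$ and $q'_Cp'_C$, and sign $+$ to all others.

For (a), read a truth assignment from the stamps $b_z$. Suppose that $q_C$ is placed in a slot of $z$. If $C$ is positive and $z$ is false, then the positions satisfy $p_C<a_z<q_C<b_z$, so two upper links alternate. If $C$ is negative and $z$ is true, then $p_C<b_z<q_C<c_z$, so two lower links alternate. Hence $z$ satisfies $C$.

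For (b), place the $b_z$ according to a satisfying assignment. Let $z(C)$ be the leftmost variable that satisfies $C$, and place $q_C,q'_C$ in their slot at $z(C)$. The signs are then as required. We check the upper links; the argument for lower links is the same.

A link $q_Cq'_C$ joins adjacent positions and alternates with nothing. The backbone links span intervals with disjoint interiors. No endpoint of a long upper link lies inside an upper backbone link, because the slots of a true variable $z$ lie inside the lower link $b_zc_z$. The two long links of one clause are nested.

It remains to compare positive clauses $C,D$ with $p_C<p_D$. Let $z$ be the leftmost variable of $D$. If $z$ is to the right of $z(C)$, the links of $C$ end before those of $D$ begin. If $z=z(C)$, then $z$ is true, so $z(D)=z(C)$. If $z$ is to the left of $z(C)$, then the leftmost leg of $D$ lies between the leftmost leg of $C$ and the leg from $C$ to $z(C)$. By planarity all legs of $D$ lie between these two, so $z(D)$ is not to the right of $z(C)$. In the last two cases the slot used by $D$ precedes the slot used by $C$, and the links of $D$ are nested inside those of $C$.
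\end{proof}

\section{The Crease Pattern}\label{sec:pattern}

Fix an instance produced by Theorem~\ref{thm:stamps}. Let $c_0>0$ be a sufficiently small absolute rational constant, and put
\[
\gamma=\frac{c_0}{K^2},\qquad \epsilon=\gamma^8,\qquad \delta=\frac{2\gamma^3}{\sin75\dg},\qquad
(x_0,h)=\frac4{\cos\gamma}\,(\sin75\dg,\cos75\dg)\approx(3.864,\,1.035).
\]
Angles without a degree sign are in radians. The constants hidden in asymptotic notation depend on neither $K$ nor $c_0$.

\subsection{Vertices and Coordinates}

The paper is $[0,1]^2$. We use compass directions on the unfolded paper, and reserve ``above'' and ``below'' for the layer order. The vertices are
\[
v_A=(\tfrac12,\eta),\qquad v_B=(1-2\epsilon,\,4\epsilon).
\]
Here $\eta>0$ is a rational number chosen so that their distance is $\ell=\frac12+h\epsilon+O(\epsilon^2)$. Thus $\eta=\sqrt{(h+2)\epsilon}+O(\epsilon)$. The segment $v_Av_B$ is a crease, called the \defn{axis}. It makes an angle $\Theta(\sqrt\epsilon)$ with the south side. Let $F$ be the face south of the axis and $G$ the face north of it. These two faces belong to both fans. The other faces are called \defn{$A$-faces} and \defn{$B$-faces}.

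We specify a fan by a sequence of \defn{levels}
\[
0=\lambda_0<\lambda_1>\lambda_2<\dots<\lambda_{2m-1}>\lambda_{2m}=0,
\qquad \sum_i|\lambda_i-\lambda_{i-1}|=360\dg .
\]
Counting counterclockwise from the axis, the $i$th face has angle $|\lambda_i-\lambda_{i-1}|$. Each crease other than the axis runs to the boundary of the square. Fan $A$ starts with $G$ and ends with $F$, while fan $B$ starts with $F$ and ends with $G$. We write $X|X'$ for the crease between consecutive faces, or groups of faces, $X$ and $X'$.

Both fans satisfy the Kawasaki--Justin condition, and together they define a folding map that keeps $F$ fixed. Under this map, the $i$th crease of a fan makes angle $\lambda_i$ with the axis, on the side of $F$. All our levels lie in $[0,180\dg)$. So \emph{a crease crosses a face of its own fan exactly when its level lies strictly between the two levels of that face}. This includes the faces $F$ and $G$.

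In the folded state we use coordinates $(x,y)$ with origin $v_B$ and unit length $\epsilon$. The $y$-axis points toward $v_A$, and the $x$-axis points to the side of $F$. ``Left'' and ``right'' refer to $x$. All $B$-faces will lie in the \defn{window} $|x|,|y|\le200$. Near the fingers we also use the magnified coordinate
\[
u=(x-x_0)/\delta .
\]

\subsection{Fan $B$}

Let $t$ denote the angle at $v_B$ on the unfolded paper, measured counterclockwise from the axis. For $1\le j\le K$, let $\tau_j=75\dg+\gamma^2-j\gamma^3$, and let $\beta_j$ be the level of the ray from the origin that meets the line $y=h$ at $u=4j-5$. Let $\beta'$ be the level of the ray that meets it at $u=4K-4$. The levels $\beta_j$ and $\beta'$ are $75\dg+O(K\gamma^3)$, so
\begin{equation}\label{eq:nested}
70\dg<\beta_1<\dots<\beta_K<\beta'<\tau_K<\dots<\tau_1 .
\end{equation}
A \defn{pleat} is a sequence of faces going back and forth between two levels. The faces of fan $B$, in order, are as follows.

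\begin{center}
\begin{tabular}{l|l}
Faces & Levels\\ \hline
$F$ & $0\to2\dg$\\
$Z$ & $2\dg\to1\dg$\\
$Y$ & $1\dg\to70\dg$\\
$Y'$ & $70\dg\to63.5\dg-\gamma/2$\\
$e_0$ & $63.5\dg-\gamma/2\to\tau_1$\\
$d_1,e_1,\dots,d_{K-1},e_{K-1},d_K$ & $d_j\colon\tau_j\to\beta_j$ \quad and \quad $e_j\colon\beta_j\to\tau_{j+1}$\\
$R,R'$ & a pleat between $\beta_K$ and $\beta'$, ending at $\beta_K$ once $t$ passes $200\dg$\\
$E$ & $\beta_K\to\omega$\\
$G$ & $\omega\to0$
\end{tabular}
\end{center}

The level $\omega$ is determined by the total angle $360\dg$, which gives $\omega=117.5\dg+O(\gamma)$. The pleat is divided into an earlier group $R$ and a later group $R'$ at a crease nearest to $t=180\dg$. Let $R^*$ be a face of $R$ containing the southeast corner of the paper, which has $t\approx116.6\dg$.

\defn{Finger $0$} is the face $e_0$. For $0<j<K$, \defn{finger $j$} consists of $d_j$ and $e_j$. \defn{Finger $K$} consists of $d_K$ and the faces of $R$.

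For $2\dg\le t\le243\dg$, the distance from $v_B$ to the boundary in direction $t$ is $4/\sin t$ before the corner and $2/|\cos t|$ after it, in units of $\epsilon$. The tilt of the axis changes these values by only $O(\sqrt\epsilon)=O(\gamma^4)$. A point at distance $\rho$ and level $\lambda$ folds to $(\rho\sin\lambda,\rho\cos\lambda)$. This gives Table~\ref{tab:B}. Each crease in the table is the segment from the origin to the listed point. Each $B$-face other than $R^*$ is the triangle spanned by its two creases.

\begin{table}[ht]
\centering
\begin{tabular}{l|r|r|r|l}
Crease or point & $t$ & Level & Distance & Folded endpoint\\ \hline
$F|Z$ & $2\dg$ & $2\dg$ & $114.6$ & $(4.00,\ 114.5)$\\
$Z|Y$ & $3\dg$ & $1\dg$ & $76.4$ & $(1.33,\ 76.4)$\\
$Y|Y'$ & $72\dg$ & $70\dg$ & $4.21$ & $(3.95,\ 1.44)$\\
$Y'|e_0$ & $78.5\dg$ & $63.5\dg$ & $4.08$ & $(3.65,\ 1.82)$\\
$e_0|d_1,\ \dots,\ d_K|R$ & $90\dg$ & $75\dg$ & $4.00$ & $(3.86,\ 1.04)$\\
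southeast corner, in $R^*$ & $116.6\dg$ & $75\dg$ & $4.47$ & $(4.32,\ 1.16)$\\
$R|R'$ & $180\dg$ & $75\dg$ & $2.00$ & $(1.93,\ 0.52)$\\
$R'|E$ & $200\dg$ & $75\dg$ & $2.13$ & $(2.06,\ 0.55)$\\
$E|G$ & $242.5\dg$ & $117.5\dg$ & $4.33$ & $(3.84,\ -2.00)$
\end{tabular}
\caption{Fan $B$ in the folded state. Values are rounded, and terms $O(\gamma)$ are omitted. Along the pleat, the distance increases until the corner, decreases until $R|R'$, and then increases again.}
\label{tab:B}
\end{table}

We need a finer description of the fingers. For $0\le j\le K$, let $T_j$ be the right triangle in the half-plane $y\ge h$ whose hypotenuse is the interval $4j-5\le u\le4j$ of the line $y=h$ and whose left angle is $15\dg$. Its apex has $u=4j-5+5\cos^215\dg>4j-1$. Consecutive triangles $T_{j-1}$ and $T_j$ overlap, over the interval $4j-5<u<4j-4$.

\begin{lemma}\label{lem:fingers}
The following hold up to an error of $\delta/100$.
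\begin{itemize}
\item[\textup{(a)}] For $j\ge1$, the part of $d_j$, and of $e_j$ if $j<K$, with $y\ge h$ is $T_j$. The left side of $T_j$ lies on the crease of $d_j$ at level $\beta_j$.
\item[\textup{(b)}] The part of $e_0$ with $y\ge h$ contains $T_0$ and lies in $u\le0$.
\item[\textup{(c)}] The part of $R$ with $y\ge h$ lies in $u\ge4K-5$. Every crease between $d_K$ and $R^*$ contains a point with $u=4K-2.5$ and $y>h+\delta/4$.
\end{itemize}
Moreover, each crease $e_{j-1}|d_j$ lies in $y\le h-\Omega(\gamma^2)$.
\end{lemma}

\begin{proof}
The face $e_0$ reaches level $75\dg$ at $t=90\dg+\gamma$. Up to $O(\gamma^4)$, its free edge therefore passes through $(x_0,h)$, at distance $\rho_0=4/\cos\gamma$ from the origin. That edge is within angle $O(\gamma)$ of being perpendicular to the ray of level $75\dg$. This proves (b).

Each of $d_1,e_1,\dots,d_K$ has angle $\gamma^2+O(K\gamma^3)$. Hence the crease of $d_j$ at level $\beta_j$ has
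\[
t=t_j=90\dg+\gamma+2j\gamma^2+O(K^2\gamma^3),
\qquad\text{and length}\qquad
\rho_j=\rho_0+8j\gamma^3+O(K^2\gamma^4).
\]
All of these faces lie within distance $\rho_0+O(K\gamma^3)$ of the origin. Since $\tau_j\ge75\dg+\gamma^2/2$, the last claim of the lemma follows.

For the same reason, a point of $d_j$ or $e_j$ with $y\ge h-\delta$ has level $75\dg+O(K\gamma^3)$. Its angle $t$ is then within $O(K\gamma^3)$ of $t_j$, and in these directions the boundary is at distance $\rho_j+O(K\gamma^4)$. The circle of radius $\rho_j$ meets $y=h$ at
\[
x=x_0+\frac{8j\gamma^3}{\sin75\dg}+O(K^2\gamma^4)=x_0+4j\delta+O(K^2\gamma^4).
\]
This circle, the ray of level $\beta_j$, and the line $y=h$ bound $T_j$ up to an error of $O(K^2\gamma^4)=O(c_0\delta)$. This proves (a).

The faces of $R$ have levels at least $\beta_K$. The creases between $d_K$ and $R^*$ have level $\beta_K$ or $\beta'$ and length at least $\rho_K$. They enter $y\ge h$ at $u=4K-5$ or $u=4K-4$, with slope about $\tan15\dg$, and continue past $u=4K-1$. This proves (c).
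\end{proof}

\subsection{Fan $A$}

We measure the levels of fan $A$ in units of $\epsilon/\ell$ radians. Inside the window, a crease of level $\lambda$ then lies within $O(\epsilon)$ of the line $x=\lambda$. It comes in from the direction of positive $y$, and we say that it \defn{hangs to} the $y$-coordinate of its free end.

The faces of fan $A$ are listed in order in Table~\ref{tab:A}. The last column is not part of the definition; it is justified in Lemma~\ref{lem:curtain}. Adding two faces to the pleat in $J_3$ has the same effect on the total angle as increasing $\xi$ by $0.01$. We can therefore choose the length of this pleat so that the total is $360\dg$ with $\xi\in[4.20,4.21]$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{9.6cm}|c}
Faces & Levels & Creases hang to\\ \hline
$G$ & $0\to4.3$ & \\
$W$ & $4.3\to2$ & $-2$\\
$J_1$ & a pleat between $2$ and $3$, ending at $3$ once due east is passed & at most $h$\\
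$P$ & $3\to1$ & $h$\\
$P'$ & $1\to4.05$ & $h$\\
$s_1$ & $4.05\to3$, with gates & $h$\\
$s_2,\dots,s_{N-2}$ & $3\to3.9$ for even index and $3.9\to3$ for odd index, with gates & $h$\\
$s_{N-1}$ & $3.9\to1.5$, with its gate & $h$\\
$U$ & a pleat between $1.5$ and $1.6$, ending at $1.5$ once due west is passed & at most $h$\\
$s_N$ & $1.5\to4.11$, with its gate & $h$\\
$J_2$ & a pleat between $4.11$ and $4.10$, ending at $4.11$ once the direction $2\sqrt{(h-0.8)\epsilon}$ beyond due west is passed & at most $h$\\
$Q$ & $4.11\to1.1$ & $0.8$\\
$Q'$ & $1.1\to4.16$ & $0.8$\\
$J_3$ & a pleat between $4.16$ and $4.15$, and then one face $4.15\to\xi$ & \\
$F$ & $\xi\to0$ &
\end{tabular}
\caption{Fan $A$. Compass directions are taken at $v_A$ on the unfolded paper.}
\label{tab:A}
\end{table}

The groups $s_1,\dots,s_N$ are the \defn{strands}. \defn{Gate $j$} is the interval
\[
4j-6\le u\le4j-3,
\]
regarded as an interval of levels. Distinct gates are disjoint. Strand $s_i$ travels from its first level to its last, and doubles back across gate $j$ for each $j\in L_i$. That is, it turns at the far end of the gate, turns again at the near end, and continues. So $s_i$ has $2|L_i|+1$ faces, with three layers over each of its gates and one layer elsewhere. Let $s_N^+$ be the last face of $s_N$. It extends from $u=4K-6$ to $x=4.11$.

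\begin{lemma}\label{lem:curtain}
The last column of Table~\ref{tab:A} is correct up to $O(\gamma^4)$. Some face $U^*$ of $U$ extends through the entire window. The crease $J_3|F$ does not meet the window.
\end{lemma}

\begin{proof}
Consider a crease that ends on the east or west side and makes angle $\theta=O(\sqrt\epsilon)$ with due east or due west. It has length $1/(2\cos\theta)$, so it hangs to
\[
\frac1\epsilon\Bigl(\ell-\frac1{2\cos\theta}\Bigr)+O(\epsilon)=h-\frac{\theta^2}{4\epsilon}+O(\epsilon).
\]
The creases of $W$ are within angle $O(\epsilon)$ of the axis, so they have $\theta=2\sqrt{(h+2)\epsilon}+O(\epsilon)$. The creases of $P$, $P'$, and the strands have $\theta=O(K\epsilon)$. Those of $Q$ and $Q'$ have $\theta=2\sqrt{(h-0.8)\epsilon}+O(\epsilon)$, and so come before the southwest corner. This gives the values $-2$, $h$, and $0.8$, with errors $O(\sqrt\epsilon+K^2\epsilon)=O(\gamma^4)$.

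The creases of $J_1$, $U$, and $J_2$ end on the east, north, or west side, so they have length at least $\frac12$. For $U^*$ take the face containing due north, whose creases have length nearly $1$.

The crease $J_3|F$ bounds $F$ and so does not move. In our coordinates the south side of the paper is a line that has $x\approx4$ at $y=0$ and moves away from the axis with slope $\Theta(\sqrt\epsilon)$. The crease has level at least $4.2$, so it ends on this side at $y=\Omega(1/\sqrt\epsilon)$.
\end{proof}

In particular, inside the window each of $W,P,P',Q,Q'$, and each face of a strand, is a half-strip up to $O(\gamma^4)$. Its $x$-coordinates lie between its two levels, and its $y$-coordinates are at least the listed value. This error is $O(\gamma\delta)$. Every comparison between the two fans in the proofs below has a margin of $\Omega(\delta)$ that exceeds both this error and that of Lemma~\ref{lem:fingers}. Comparisons within one fan depend only on the order of the levels.

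\begin{theorem}\label{thm:size}
The two fans form a two-vertex crease pattern with convex faces. A pattern of this form with rational coordinates can be computed in time polynomial in $K$.
\end{theorem}

\begin{proof}
On the unfolded paper, the creases of fan $B$ lie inside the thin wedge at $v_A$ bounded by $G|W$ and $J_3|F$. Indeed, they stay within $4.01$ units of the axis on the south and within $3.85$ units on the north, while near $v_B$ the wedge extends about $4.2$ and $4.3$ units to these sides. The remaining creases of fan $A$ lie outside this wedge. Hence no two creases cross on the paper. All angles at the two vertices are less than $180\dg$, so the faces are convex.

There are $O(1/\epsilon)=K^{O(1)}$ creases. Before choosing the lengths of the pleats, round each distinct level other than $\omega$ and $\xi$, by at most $\epsilon^2$ radians, to an angle with rational tangent. Equal levels remain equal, and all of the estimates above are unaffected. The total angle is $360\dg$ exactly when $\lambda_1-\lambda_2+\dots+\lambda_{2m-1}=180\dg$. Thus the last level of each fan, and the angle between each crease and the axis, is an integer combination of $180\dg$ and the rounded levels, with polynomially many terms. The axis has rational slope. Each crease therefore has a direction vector that is a product of polynomially many Gaussian integers, each of polynomial bit length. Its endpoint on the square is rational and can be computed exactly.
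\end{proof}

\section{From a Folding to a Solution}\label{sec:sound}

In this section we suppose that the pattern has a flat folding, with any mountain-valley assignment. Reversing all layer orders if necessary, assume that $F\succ G$.

\begin{lemma}\label{lem:G}
Every face other than $G$ is above $G$.
\end{lemma}

\begin{proof}
In each fan, $G$ extends from level $0$ to the unique largest level. Thus every crease that does not bound $G$ crosses $G$. These creases connect every other face to $F$, so (C) applies.
\end{proof}

We next show that $W$ passes between $R$ and $E$, and that this fixes the order of the fingers.

\begin{lemma}\label{lem:accordion}
We have $W\prec Y$, and $e_{j-1}\succ d_j$ for $1\le j\le K$.
\end{lemma}

\begin{proof}
The crease $G|W$ lies on $x=4.3$ and hangs to $-2$. It crosses $R^*$, which reaches from the origin to $(4.32,1.16)$. As $R^*\succ G$, we get $R^*\succ W$.

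In the window, $W$ is the region $2\le x\le4.3$, $y\ge-2$. Every crease between $Y$ and $R^*$ crosses it. Hence all faces from $Y$ to $R^*$ are above $W$, including each $e_{j-1}$. The crease $E|G$ also crosses $W$, near $(3,-1.56)$. As $W\succ G$, we get $W\succ E$.

The point at level $\beta'$ and distance $2.1$ from the origin is about $(2.03,0.54)$. It is interior to $e_{j-1}$, $W$, and $E$, so $e_{j-1}\succ E$ by (T). By \eqref{eq:nested}, every crease between $d_j$ and $E$ has a level strictly between the two levels of $e_{j-1}$. Therefore $d_j$ is on the same side of $e_{j-1}$ as $E$ is.
\end{proof}

The next two lemmas locate the last and the first finger relative to the strands. Both use the following consequence of Table~\ref{tab:B}. For each $x\in[1,3.9]$ the point $(x,2)$ is interior to the triangle $Y$. Hence $Y$ is crossed by every crease of fan $A$ that has level in $[1,3.9]$ and hangs to at most $h$.

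\begin{lemma}\label{lem:last}
We have $P'\prec Y$ and $s_N^+\prec d_K$.
\end{lemma}

\begin{proof}
Starting from $W\prec Y$, we apply (C) along six sequences of creases.
\begin{enumerate}
\item The creases between $W$ and $P'$ have levels in $[1,3]$ and cross $Y$. So $P'\prec Y$.
\item The creases $Z|Y$ and $F|Z$ cross $P'$, at $x=1.2$. So $P'\prec F$.
\item The creases between $P'$ and $Q$ have levels less than $\xi$, and hence cross $F$. So $Q\prec F$.
\item The creases between $F$ and $R^*$ in fan $B$ cross $Q$. The first two do so at $x=1.2$. On each of the others, the point at distance $3.5$ from the origin has $3<x<3.5$ and $y>0.9$. So $Q\prec R^*$.
\item The creases between $s_N^+$ and $Q$ have levels $4.10$ and $4.11$ and hang to at most $h$. They cross $R^*$, whose points with these $x$-coordinates have $y>1.09$. So $s_N^+\prec R^*$.
\item The creases between $d_K$ and $R^*$ cross $s_N^+$, by Lemma~\ref{lem:fingers}(c). So $s_N^+\prec d_K$.\qedhere
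\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:first}
Every face of every strand is above $Y$. The leftmost face of every strand is above $e_0$.
\end{lemma}

\begin{proof}
Every crease of fan $B$ between $Y$ and $G$ reaches from $x=0$ to $x>1.9$, and so crosses $U^*$. As $U^*\succ G$, we get $U^*\succ Y$. Every crease between the first face of $s_1$ and the face $s_N^+$ has level in $[1.5,3.9]$ and crosses $Y$. This sequence of faces includes $U^*$ and all the strands, which proves the first claim.

The leftmost face of a strand contains the part of the line $x=3.5$ with $y>h$. The creases $Y|Y'$ and $Y'|e_0$ meet that line at $y\approx1.27$ and $y\approx1.75$, so both cross the face. This proves the second claim.
\end{proof}

\begin{lemma}\label{lem:stack}
The strands are linearly ordered, in the sense that overlapping faces of different strands compare as their strands do. The top strand is $s_N$.
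\end{lemma}

\begin{proof}
The lists are disjoint, and so are the gates. Hence the two creases of a gate cross the same face of any other strand. By (C), the three layers of the gate are on the same side of that face. Sweeping from level $3$ to level $3.9$, we see that the order of two strands never changes. This order is linear by (T).

At the point $(3.9,2)$ we have $s_N^+\succ Y\succ P'$. The crease $P'|s_1$, at level $4.05$, crosses $s_N^+$. So $s_N$ is above $s_1$. For $i\le N-2$, the crease $s_i|s_{i+1}$ has level $3$ or $3.9$ and crosses a face of $s_N$. By induction, $s_N$ is above every other strand.
\end{proof}

\begin{theorem}\label{thm:sound}
If the crease pattern has a flat folding, then the instance of list stamp folding has a solution.
\end{theorem}

\begin{proof}
For $0\le j\le K$, the line $u=4j-2.5$ passes through the interior of $T_j$ and meets no gate. Let $f_{i,j}$ be the face of $s_i$ over this line. Say that $s_i$ is \defn{passed at time $j$} if $f_{i,j}\prec d_j$, or, when $j=0$, if $f_{i,0}\prec e_0$. For $0<j<K$ the crease $d_j|e_j$ crosses $f_{i,j}$, by Lemma~\ref{lem:fingers}(a). So for every $j<K$, being passed at time $j$ is equivalent to $f_{i,j}\prec e_j$.

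If a strand is passed at some time, then by (T) so is every lower strand. No strand is passed at time $0$, by Lemma~\ref{lem:first}. Every strand is passed at time $K$, by Lemmas~\ref{lem:last} and~\ref{lem:stack}. Let $g(i)\in\{1,\dots,K\}$ be the first time at which $s_i$ is passed.

We claim that $j=g(i)$ belongs to $L_i$. Otherwise $s_i$ has no crease with $4j-6.5\le u\le4j-2.5$, so $f_{i,j-1}$ and $f_{i,j}$ are one face $f$. This face contains $T_{j-1}\cap T_j$. At an interior point of that intersection we have
\[
f\succ e_{j-1}\succ d_j\succ f,
\]
where the middle relation is Lemma~\ref{lem:accordion}. This contradicts (T) and proves the claim.

If $s_i$ is below $s_{i'}$, then $g(i)\le g(i')$, and the inequality is strict because the lists are disjoint. So $g$ orders the strands from bottom to top.

For odd $i\le N-2$, the creases $s_i|s_{i+1}$ all have level $3$, with their faces to the right. For even $i\le N-2$, they all have level $3.9$, with their faces to the left. Creases with equal levels coincide near $v_A$. By (N), no two of these links with the same parity alternate. The remaining link $\{K-1,K\}$ alternates with nothing.
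\end{proof}

\section{From a Solution to a Folding}\label{sec:complete}

Now let $g$ be a solution. We define the relation $\prec$ in three steps. It is understood to be restricted to overlapping pairs.

\paragraph{Order within fan $B$.}
Stack fan $B$ as an accordion. From top to bottom, its faces are
\[
F,\ Z,\ Y,\ Y',\ e_0,\ d_1,\ e_1,\ \dots,\ d_K,\ R,\ R',\ E,\ G .
\]

\paragraph{Order within fan $A$.}
Stack each strand as an accordion with its leftmost face on top and its rightmost face at the bottom. Let $S$ be the stack of $s_1,\dots,s_{N-1}$ in increasing order of $g$. Its bottom strand is $s_1$ and its top strand is $s_{N-1}$. From bottom to top, the faces of fan $A$ are
\[
G,\quad
\underbrace{W,\ J_1,\ P,\ \overleftarrow{J_3},\ Q',\ Q,\ \overleftarrow{J_2},\ P'}_{\text{low faces}},\quad
\underbrace{S,\ U,\ s_N}_{\text{high faces}},\quad F .
\]
Here $J_1$ and $U$ are listed in the order of the fan, and an arrow denotes the reverse order.

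\paragraph{Order between the fans.}
Call gate $g(i)$ the \defn{used gate} of $s_i$. Give each high face a \defn{rank}, as follows. The middle layer of the used gate of $s_i$ has rank $g(i)$. The faces of $s_i$ between this layer and the left end of the strand have rank $0$, and the other faces of $s_i$ have rank $K+1$. The faces of $U$ have rank $0$. In the window, every face of positive rank lies in $x>3.85$. We declare that:
\begin{itemize}
\item every $A$-face is below $Z$, and above $R'$ and $E$;
\item every low face is below $Y$, $Y'$, and all fingers;
\item every high face is above $Y$ and $Y'$;
\item a high face of rank $r$ is below finger $j$ if $j<r$, and above it otherwise.
\end{itemize}

\begin{theorem}\label{thm:complete}
This relation defines a flat folding. Its mountain-valley assignment depends on $g$ only through the signs of the differences $g(i+1)-g(i)$.
\end{theorem}

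\begin{proof}
We verify the conditions of Theorem~\ref{thm:facewise}.

\medskip\noindent\emph{Condition \textup{(T)}.}
All our relations respect the following order of blocks:
\[
G\ \prec\ \{E,R'\}\ \prec\ \text{low faces}\ \prec\ \{\text{high faces},\,Y,\,Y',\,\text{fingers}\}\ \prec\ Z\ \prec\ F .
\]
Every block except the fourth lies in one fan and is linearly ordered. Consider the faces of the fourth block at a point $p$.

If $p$ is in no finger, then all the high faces at $p$ are above all the $B$-faces of this block at $p$, and we are done. Suppose that $p$ is in a finger and also in $Y$ or $Y'$. Then its level at $v_B$ is at most $70\dg$, so the finger is $e_0$ and $x\le4.09\sin70\dg<3.85$. Every high face at $p$ has rank $0$, and the same conclusion holds.

In the remaining case, only fingers and high faces are present. Read the high faces at $p$ from bottom to top. First come the strands whose used gates are to the left of $p$, and their faces at $p$ have rank $K+1$. Next comes at most one strand $s_i$ whose used gate contains $p$, with ranks $K+1$, $g(i)$, $0$. All later faces have rank $0$. The ranks therefore never increase. Insert the faces of rank $r$ into the stack of fingers directly below those with index less than $r$. The result is a linear order that agrees with $\prec$.

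\medskip\noindent\emph{Condition \textup{(C)} within a fan.}
The faces $F$ and $G$ are extreme in the order, so they are never between two others. The axis crosses no face. Every other crease of fan $B$ joins two faces that are consecutive in the order of that fan. The same holds in fan $A$, except for the creases in the following table. Each of these has its level outside the open interval of levels covered by the faces stacked between its two faces, so it crosses none of them.

\begin{center}
\begin{tabular}{l|l|l}
Crease & Level & Levels of the faces in between\\ \hline
$P|P'$ & $1$ & at least $1.1$\\
$s_i|s_{i+1}$, $i\le N-2$ & $3$ or $3.9$ & within $[3,3.9]$\\
$U|s_N$ & $1.5$ & at least $3.85$\\
$s_N|J_2$ & $4.11$ & at most $4.05$\\
$J_3|F$ & $\xi\ge4.2$ & at most $4.16$
\end{tabular}
\end{center}

For the second row, note that only two faces of $S$ leave $[3,3.9]$. They are the rightmost face of $s_1$ and the leftmost face of $s_{N-1}$, which are the bottom and the top of $S$.

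\medskip\noindent\emph{Condition \textup{(N)}.}
Two creases coincide along a segment only if they belong to the same fan and have the same level. A pair of faces that is consecutive in its fan alternates with no other pair of that fan. By the table above, this leaves only the creases $s_i|s_{i+1}$ for indices $i$ of equal parity. Their faces do not alternate, because $g$ is a solution.

\medskip\noindent\emph{Condition \textup{(C)} for a crease of fan $A$ and a $B$-face.}
The two faces of the crease are related in the same way to every $B$-face if both are low, or if both are high with equal rank. The second case includes each $s_i|s_{i+1}$ with $i\le N-2$, which joins two leftmost faces or two rightmost faces. The other creases are as follows.
\begin{itemize}
\item The crease $G|W$ has only $R'$ and $E$ between its faces. These lie in $x<3.9$, and the crease lies on $x=4.3$.
\item The crease $J_3|F$ does not meet the window.
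\item Each of $P'|s_1$ and $s_N|J_2$ joins a low face to a face of rank $K+1$. Only $Y$ and $Y'$ are between them. These lie in $x<4$, and the creases lie on $x=4.05$ and $x=4.11$.
\item The right crease of a used gate $j$ lies on $u=4j-3$, $y\ge h$, and joins ranks $0$ and $j$. Only fingers $0,\dots,j-1$ are between them. By Lemma~\ref{lem:fingers}, their parts with $y\ge h$ have $u\le4j-4$.
\item The left crease of a used gate $j$ lies on $u=4j-6$, $y\ge h$, and joins ranks $j$ and $K+1$. Only fingers $j,\dots,K$ are between them. Their parts with $y\ge h$ have $u\ge4j-5$.
\end{itemize}

\medskip\noindent\emph{Condition \textup{(C)} for a crease of fan $B$ and an $A$-face.}
Apart from the axis, only the following creases have an $A$-face between their two faces.
\begin{itemize}
\item For $Z|Y$ these are the high faces, which lie in $x\ge1.5$. The crease lies in $x<1.34$.
\item For $Y'|e_0$ they are the faces of positive rank, which lie in $x>3.85$. The crease lies in $x<3.66$.
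\item For $e_{j-1}|d_j$ there is at most one, of rank $j$, and it lies in $y\ge h$. The crease misses it by Lemma~\ref{lem:fingers}.
\item For $R|R'$ they are the low faces and the faces of rank $K+1$. The crease lies in $x<1.94$, $y<0.53$. The faces $P,P',Q,Q'$ lie in $y\ge0.8$, and all the others lie in $x\ge2$.
\end{itemize}

\medskip
All three conditions hold, so we have a flat folding. For $i\le N-2$, the order of the two faces at $s_i|s_{i+1}$ is given by the sign of $g(i+1)-g(i)$. At every other crease, the order of the two faces was specified without reference to $g$.
\end{proof}

\section{Putting Things Together}\label{sec:together}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
From a planar monotone formula $\Phi$ one can compute in polynomial time a two-vertex crease pattern on the unit square and a mountain-valley assignment $\mu$ such that:
\begin{itemize}
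\item if $\Phi$ is satisfiable, then the pattern has a flat folding with assignment $\mu$;
\item if $\Phi$ is unsatisfiable, then the pattern has no flat folding.
\end{itemize}
Consequently, flat foldability of two-vertex crease patterns on a square is NP-complete, both for assigned and for unassigned patterns.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:stamps} and then Theorem~\ref{thm:size}. Let $\mu$ be the assignment that Section~\ref{sec:complete} associates with the signs $\sigma_i$; it can be written down without knowing a solution. The first item follows from Theorem~\ref{thm:stamps}(b) and Theorem~\ref{thm:complete}. The second follows from Theorem~\ref{thm:sound} and Theorem~\ref{thm:stamps}(a). By Theorem~\ref{thm:sat}, both problems are NP-hard.

For membership in NP, compute the folding map exactly by composing rational reflections, and reject if they are inconsistent. If the map exists, every angle at an interior vertex is at most $180\dg$, so the faces are convex. The relation $\prec$ of Theorem~\ref{thm:facewise} is then a certificate that can be checked in polynomial time.
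\end{proof}

\subsection{Extension to Angles Given in Unary}

A single vertex is usually specified by its sequence of angles. Two adjacent vertices can likewise be specified by their positions and their two sequences of angles. In the proof of Theorem~\ref{thm:size} we may round the levels to multiples of $180\dg/M$ instead, where $M=\lceil4/\epsilon^2\rceil=K^{O(1)}$. The last level of each fan is then such a multiple too. The coordinates of the two vertices need only polynomially bounded numerators and denominators. So in this format both problems remain NP-hard when every number is written in unary.

\subsection{Extension to Partial Assignments and Complexes}

The two cases of Theorem~\ref{thm:main} remain distinct if the labels of any set of creases are erased from $\mu$. Hardness therefore holds under any polynomial-time rule for which creases are labeled. A square of paper is also a special case of a complex. Hence the single-vertex algorithms of \cite{ADD18,CDHL22} have no polynomial-time extension to two-vertex complexes unless $\mathrm P=\mathrm{NP}$.

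\subsection{Finale}

Together with the single-vertex results, Theorem~\ref{thm:main} settles the complexity for every bound on the number of vertices.

\begin{corollary}
Fix $k\ge1$, and consider crease patterns on a square that have at most $k$ interior vertices, with every crease incident to one of them. Flat foldability, assigned or unassigned, is decidable in polynomial time if $k=1$ and is NP-complete if $k\ge2$. In particular, unless $\mathrm P=\mathrm{NP}$, it has no algorithm running in time $n^{f(k)}$ for any function $f$.
\end{corollary}

Our reduction uses the boundary of the paper to control the lengths of the creases. It leaves open the complexity of $k$-vertex crease patterns on an unbounded sheet.

\end{document}
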